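\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{Strategyproofness versus Efficient Computation\\ for Competitive Influence with Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A social network platform must choose initial adopters for $k$ competing advertisers, each of whom reports how many it wants. The platform wishes to maximize total influence, and no advertiser should gain by asking for less. Borodin, Braverman, Lucier and Oren gave a strategyproof $2$-approximation for two advertisers. They asked whether a constant ratio is possible for more than two in their general model, and whether it is possible in polynomial time.

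We answer the first question positively and the second negatively. For every $k$ there is a strategyproof $2$-approximation, and a ratio of $\frac{2e}{e-1}+\epsilon$ can be reached in time $(k/\epsilon)^{O(k)}\mathrm{poly}(n)$ on a network of $n$ nodes. However, every strategyproof mechanism that makes polynomially many value queries has ratio $\Omega(k^{1/13})$. Thus strategyproofness and polynomial time each permit a constant approximation, while together they do not. The conflict is caused by the requirement that all demands be met. If the platform may turn advertisers away, there is a polynomial-time, universally strategyproof $(3+2\sqrt2)$-approximation for every $k$.
\end{abstract}

\section{Introduction}

A firm that advertises through a social network pays for a few initial adopters, or seeds, in the hope that they will bring in many more. In the standard diffusion models the expected number of adopters is a non-decreasing submodular function of the seed set \cite{KKT03,MR10}, so a platform serving a single firm can place the seeds greedily. A real platform serves many firms, and a customer won by one of them is often lost to the others.

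Borodin, Braverman, Lucier and Oren \cite{BBLO} observed that competition creates an incentive problem. In their framework each firm reports a demand, and the platform gives it exactly that many seeds. There are no payments to adjust. When one firm raises its demand, the platform's algorithm may move the seeds of its rivals, and the firm may end up with less influence than before. A mechanism is strategyproof if this never happens in expectation. The framework does not fix a diffusion process. It assumes only that total influence is non-decreasing and submodular, that a firm never benefits from a rival's seeds, and that influence can be evaluated by an oracle.

For two firms, Borodin et al.\ constructed a polynomial-time strategyproof $2$-approximation. For $k\geq3$ they obtained ratio $\frac{e}{e-1}$ under two further assumptions, called mechanism indifference and agent indifference, which together force all firms to be identical. Their main open problem is to remove these assumptions, and they show by example that their two-player induction cannot be continued to three players. They also ask whether the trivial ratio of $k$ can be beaten when demands need not be met. To our knowledge, no ratio better than $O(k)$ was known for either question, even with unlimited computation.

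\bigskip
\noindent\textbf{Our Results:}
Our first result is a strategyproof $2$-approximation for any number of players (Theorem~\ref{thm:exist}). The mechanism draws an independent uniform weight in $[0,1]$ for each player and maximizes the weighted welfare. It meets all demands, it can be made to return disjoint sets, and its analysis does not use submodularity.

The weighted problem is hard to solve, but the argument survives when we optimize over a short list of candidates. This gives ratio $\frac{2e}{e-1}+\epsilon$ in time $(k/\epsilon)^{O(k)}\mathrm{poly}(n)$. It also gives a constant ratio in time polynomial in both $n$ and $k$ whenever total welfare is symmetric in the players (Theorem~\ref{thm:fast}). Neither result needs the indifference assumptions.

Our main result is that in the general model no polynomial-time mechanism has a constant ratio, or even a polylogarithmic one (Theorem~\ref{thm:lower}). For some constant $\gamma>0$, a strategyproof mechanism with ratio below $\gamma k^{1/13}$ must make more than $\exp(\gamma k^{1/13})$ oracle queries, already on ground sets of size $k^3$. The bound is unconditional and covers all randomized mechanisms that are strategyproof in expectation. Without incentives the problem has a polynomial-time $\frac{e}{e-1}$-approximation \cite{CCPV11}. We therefore obtain a polynomial gap between efficient strategyproof mechanisms on one side, and both efficient algorithms and unrestricted strategyproof mechanisms on the other. The gap arises in a problem without money in which each player reports a single number.

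Finally, we show that the gap disappears when demands need not be met. A random sampling mechanism is then universally strategyproof, runs in polynomial time, and has ratio $3+2\sqrt2<5.83$ for every $k$ (Theorem~\ref{thm:sample}). If each player may be refused with probability at most $p\le 1/2$, its ratio is $O(1/p)$, and a polynomial dependence on $1/p$ is necessary.

\bigskip
\noindent\textbf{Related Work:}
Competitive versions of the models of Kempe et al.\ \cite{KKT03} were proposed by Bharathi et al.\ \cite{BKS07}, Carnes et al.\ \cite{CNWZ07} and Borodin et al.\ \cite{BFO10}. Goyal and Kearns \cite{GK12} and He and Kempe \cite{HK13} bound the price of anarchy when firms choose their own seeds. The closest work to ours is \cite{BBLO}, from which we take the model and the questions.

The problem belongs to approximate mechanism design without money \cite{PT09}. Agents who can only under-report also appear in work on assignment \cite{DG10}, kidney exchange \cite{AFKP10} and independence systems \cite{CKKM26}. In those settings the mechanism is free to leave an agent unserved. The identity behind our first mechanism is the envelope formula of auction theory \cite{Myerson81,MS02}, which we apply to artificial weights in place of private values. Optimizing exactly over a list chosen in advance is the maximal-in-range idea of Nisan and Ronen \cite{NR07}. Our sampling mechanism combines the locally greedy algorithm \cite{FNW78} with the principle of random sampling auctions \cite{GHW01}. Its analysis defers each coin flip until an offer has been computed, as in \cite{KP09,FHK17}.

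For mechanisms with payments, separations between truthfulness and efficient computation are known for public projects and combinatorial auctions \cite{PSS08,Dob11,DV11}. There a player's report is an entire valuation function. Our lower bound is closer to that of Chawla, Immorlica and Lucier \cite{CIL12} for black-box reductions in single-parameter problems with a hidden feasibility constraint. We share their outline: monotonicity ties together two inputs, and at each of them the mechanism cannot find what it would need at the other. Here the constraints are known, and the main difficulty is to tie the inputs together using payoffs that obey adverse competition. We hide sets inside a truncated submodular function in the manner of Svitkina and Fleischer \cite{SF11}. The stability property that we derive from strategyproofness resembles differential privacy, for which black-box query lower bounds appear in \cite{LRSS25,SS25}.

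\section{Preliminaries}
\label{sec:prelim}

There are $k$ players and a ground set $U$ of $n$ elements. An \emph{allocation} is a tuple $\bS=(S_1,\dots,S_k)$ of subsets of $U$, which we identify with the subset $\bigcup_i S_i\times\{i\}$ of $U\times[k]$. The sets may overlap unless we say otherwise. Player $i$ has value $f_i(\bS)\geq0$, and the \emph{welfare} is $f=\sum_i f_i$. Following \cite{BBLO}, we assume:
\begin{enumerate}
\item $f$ is non-decreasing and submodular on $U\times[k]$, with $f(\emptyset)=0$.
\item (\emph{Adverse competition.}) $f_i$ is non-increasing in $S_j$ for every $j\neq i$.
\end{enumerate}
It follows that $f_i=f-\sum_{j\neq i}f_j$ is non-decreasing in $S_i$, and that $f_i(\bS)=0$ when $S_i=\emptyset$. We write $f(X\mid X')=f(X\cup X')-f(X')$. A \emph{query} specifies an allocation $\bS$ and returns $f_1(\bS),\dots,f_k(\bS)$.

A \emph{demand profile} is a vector $\bb\in\mathbb{Z}_{\geq0}^k$ with $\sum_i b_i\leq n$. A randomized mechanism $\cM$ receives $\bb$, makes queries, and returns an allocation $\cM(\bb)$. Except in Section~\ref{sec:relax}, we require \emph{demand satisfaction}: $|S_i|=b_i$ for all $i$. Let $\OPT(\bb)$ be the largest welfare of such an allocation. The mechanism has \emph{ratio} $\beta$ if $\E f(\cM(\bb))\geq\OPT(\bb)/\beta$ on every instance and profile.

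A player cannot accept more seeds than its true demand, so only under-reporting is at issue. We call $\cM$ \emph{strategyproof} if $\E f_i(\cM(b_i,\bb_{-i}))$ is non-decreasing in $b_i$, for all $i$ and $\bb_{-i}$. It is \emph{universally strategyproof} if this holds for every fixed outcome of its coins.

We use three standard facts.

\begin{fact}[\cite{CCPV11}]
\label{fact:ccpv}
Given $\bb$, a randomized polynomial-time algorithm finds an allocation with $|S_i|=b_i$ for all $i$ and expected welfare at least $(1-1/e)\OPT(\bb)$.
\end{fact}

\begin{fact}
\label{fact:sample}
If a random subset $X'$ of $X$ contains each element with probability at least $\theta$, then $\E f(X')\geq\theta f(X)$. Consequently $\OPT(\bc)\geq\theta\,\OPT(\bb)$ whenever $\bc\geq\theta\bb$ and $0\le\theta\leq1$.
\end{fact}

To see this, order $X$ and credit each element with its marginal value given all earlier elements of $X$. The credits sum to $f(X)$, and by submodularity $f(X')$ is at least the total credit in $X'$.

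\begin{fact}[Chernoff bounds without replacement \cite{Hoeffding63}]
\label{fact:chernoff}
Let $X$ be the sum of a uniformly random subset, of fixed size, of a list of numbers in $[0,s]$. If $\E X\leq\mu$ then $\Pr[X\geq2\mu]\leq e^{-\mu/(3s)}$. If $\E X\geq\mu$ then $\Pr[X\leq\mu/2]\leq e^{-\mu/(8s)}$.
\end{fact}

\section{A Strategyproof Mechanism for Any Number of Players}
\label{sec:mech}

The idea of the mechanism is as follows. Suppose that we maximize a weighted sum of the players' values, and that the weight of player $i$ is uniform in $[0,1]$. Its expected value is then the weighted optimum when its weight is $1$, minus the weighted optimum when its weight is $0$. At weight $1$ an extra seed for $i$ can only help, since whatever it takes from a rival moves to a player of greater weight. At weight $0$ an extra seed for $i$ can only hurt, by adverse competition. So the difference grows with $b_i$.

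\subsection{The Allocation Algorithm}

A \emph{range} assigns to each profile $\bb$ a nonempty set $\cR(\bb)$ of allocations. Algorithm~\ref{alg:weights} optimizes over a given range.

\begin{definition}
A range is \emph{consistent} if the following hold whenever $\bb'$ is obtained from $\bb$ by raising one coordinate $b_i$.
\begin{enumerate}
\item Every member of $\cR(\bb)$ can be turned into a member of $\cR(\bb')$ by replacing $S_i$ with a superset.
\item Every member of $\cR(\bb')$ can be turned into a member of $\cR(\bb)$ by replacing $S_i$ with a subset.
\end{enumerate}
\end{definition}

\begin{algorithm}[ht]
\KwIn{A demand profile $\bb$ and a range $\cR$}
\KwOut{An allocation in $\cR(\bb)$}
Draw $\lambda_1,\dots,\lambda_k$ independently and uniformly from $[0,1]$\;
\Return an allocation $\bS\in\cR(\bb)$ that maximizes $\sum_j\lambda_jf_j(\bS)$\;
\caption{Random Weights Mechanism}
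\label{alg:weights}
\end{algorithm}

\begin{theorem}
\label{thm:exist}
For every consistent range, Algorithm~\ref{alg:weights} is strategyproof and has expected welfare at least $\frac12\max_{\bS\in\cR(\bb)}f(\bS)$. In particular, for every $k$ there is a strategyproof $2$-approximation that satisfies all demands, both with and without the requirement that the sets be disjoint.
\end{theorem}

\begin{proof}
Let $\Phi_{\bb}(\lambda)=\max_{\bS\in\cR(\bb)}\sum_j\lambda_jf_j(\bS)$, and let $\bS_{\bb}(\lambda)$ be the allocation returned. Fix $i$ and $\lambda_{-i}$. As a function of $\lambda_i$, $\Phi_{\bb}$ is a maximum of finitely many affine functions. Away from finitely many points its slope is $f_i(\bS_{\bb}(\lambda))$, however ties are broken. Hence
\begin{equation}
\label{eq:envelope}
\int_0^1 f_i(\bS_{\bb}(\lambda))\,d\lambda_i=\Phi_{\bb}(1,\lambda_{-i})-\Phi_{\bb}(0,\lambda_{-i}).
\end{equation}
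Let $\bb'$ be obtained by raising $b_i$. When $\lambda_i=1$, the objective equals
\[
f(\bS)-\sum_{j\neq i}(1-\lambda_j)f_j(\bS),
\]
which is non-decreasing in $S_i$. The first consistency condition gives $\Phi_{\bb'}(1,\lambda_{-i})\geq\Phi_{\bb}(1,\lambda_{-i})$. When $\lambda_i=0$, the objective is $\sum_{j\neq i}\lambda_jf_j(\bS)$, which is non-increasing in $S_i$. The second condition gives $\Phi_{\bb'}(0,\lambda_{-i})\leq\Phi_{\bb}(0,\lambda_{-i})$. Thus \eqref{eq:envelope} is non-decreasing in $b_i$, and averaging over $\lambda_{-i}$ proves strategyproofness.

For the welfare, take any $\bS^*\in\cR(\bb)$. Since all weights are at most $1$,
\[
\E f(\bS_{\bb}(\lambda))\geq\E\,\Phi_{\bb}(\lambda)\geq\E\sum_j\lambda_jf_j(\bS^*)=\tfrac12f(\bS^*).
\]
Finally, the range of all demand-satisfying allocations is consistent. So is the range of all disjoint ones, because total demand never exceeds $n$.
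\end{proof}

The theorem also applies when seeds have costs and $b_i$ is a monetary budget, since the range of all affordable allocations is consistent. This gives a $2$-approximation, though not an efficient one, in which no player gains by under-reporting a knapsack constraint.

\subsection{Constructing a Small Range}

A \emph{plan} specifies an ordering of $U$ for each player. At profile $\bb$, it gives player $i$ the first $b_i$ elements of its ordering. Any nonempty list of plans defines a consistent range. If the list is generated without looking at $\bb$, possibly at random, then Algorithm~\ref{alg:weights} is strategyproof and needs one query per plan.\footnote{Real weights can be simulated exactly by revealing their bits as needed. After $t$ bits of each weight, the comparison of two value vectors with difference $\delta\neq0$ is undecided only if $|\lambda\cdot\delta|\leq2^{-t}\|\delta\|_1$. This has probability at most $2k\,2^{-t}$. Running times in this section are expected times.}

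We say that the welfare is \emph{symmetric} if $f(S_1,\dots,S_k)$ is unchanged when its arguments are permuted. This follows from mechanism indifference alone. It also follows from anonymity of the players, which holds in the models of \cite{BKS07,CNWZ07,GK12}; see \cite{BBLO}.

\begin{theorem}
\label{thm:fast}
There are strategyproof mechanisms that satisfy all demands and achieve:
\begin{enumerate}
\item ratio $(1+\epsilon)\frac{2e}{e-1}$ in time $(k/\epsilon)^{O(k)}\mathrm{poly}(n)$, for every $\epsilon\in(0,1]$;
\item ratio $16\left(\frac{e}{e-1}\right)^2<41$ in time $\mathrm{poly}(n,k)$, when the welfare is symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let $G$ consist of $0$ and the integers $\lceil(1+\epsilon)^j\rceil\leq n$ for $j\geq0$. For each profile $\bc\in G^k$, compute an allocation by Fact~\ref{fact:ccpv}, and form a plan in which each player's ordering begins with its set in that allocation. The number of plans is at most
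\[
|G|^k\leq(2/\epsilon)^k(1+\ln n)^k\leq(2/\epsilon)^k\,k!\cdot en.
\]
Given $\bb$, round each coordinate down to $G$ to obtain $\bc\geq\bb/(1+\epsilon)$. By Fact~\ref{fact:sample}, the plan for $\bc$ has expected welfare at least $(1-1/e)\OPT(\bb)/(1+\epsilon)$ at $\bb$. Now apply Theorem~\ref{thm:exist}.

For the second part, split $[k]$ into blocks $\{2^s,\dots,2^{s+1}-1\}\cap[k]$. A \emph{pattern} is a non-increasing profile $\bc$ that is constant on each block and whose entries are zero or powers of two. There are at most $\log_2k+1$ blocks and $\log_2n+2$ possible entries, so there are at most $4kn$ patterns. For each pattern compute an allocation $(X_1,\dots,X_k)$ by Fact~\ref{fact:ccpv}, and form one plan as follows. Each player independently goes through the distinct positive entries $2^j$ of $\bc$ in increasing order. For each, it draws a uniform index $t$ with $c_t=2^j$ and appends the unlisted elements of $X_t$ to its ordering. The rest of $U$ comes last. The set drawn for size $2^j$ then lies within the first $2^{j+1}-1$ positions.

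Fix $\bb$. By symmetry we may assume $b_1\geq\dots\geq b_k$, and we put $b_t=0$ for $t>k$. Let $h(0)=0$, and for $b\geq1$ let $h(b)$ be the largest power of two with $2h(b)-1\leq b$. Then $h(b)\geq b/4$. Consider the pattern with $c_t=h(b_{2^{s+1}-1})$ for $t$ in block $s$. It satisfies
\[
b_{2t-1}/4\leq c_t\leq h(b_t).
\]
The profile $(b_1,b_3,b_5,\dots)$ dominates $(b_2,b_4,\dots)$, so by symmetry and subadditivity its optimum is at least $\OPT(\bb)/2$. Fact~\ref{fact:sample} gives $\OPT(\bc)\geq\OPT(\bb)/8$.

Since $c_t\leq h(b_t)$, player $t$ receives the whole set that it drew for size $c_t$. If a size occurs $\nu$ times in $\bc$, then $\nu$ players draw in this way from $\nu$ sets, so each set is drawn with probability at least $1-1/e$. Different sets are drawn by different players. By symmetry and Fact~\ref{fact:sample}, the plan has expected welfare at least $(1-1/e)^2\OPT(\bb)/8$ at $\bb$. Theorem~\ref{thm:exist} completes the proof.
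\end{proof}

\section{A Lower Bound for Polynomial-Time Mechanisms}
\label{sec:lower}

We now show that the running time in the first part of Theorem~\ref{thm:fast} cannot be made polynomial in $k$.

\begin{theorem}
\label{thm:lower}
There is a constant $\gamma>0$ such that the following holds for all sufficiently large $k$. Suppose that a strategyproof mechanism satisfies all demands and makes at most $\exp(\gamma k^{1/13})$ queries on instances with $k$ players and $n\leq k^3$. Then its ratio on these instances is at least $\gamma k^{1/13}$. This holds whether or not allocations must be disjoint.
\end{theorem}

At a high level, the proof compares two profiles $\bb^{\lo}$ and $\bb^{\hi}$. At $\bb^{\lo}$, a set $T$ of players has large demands, and high welfare requires giving them seeds from a set $Y$. A small subset $Z\subset Y$ looks the same as the rest of $Y$, so a good mechanism cannot avoid using it. At $\bb^{\hi}$, a few more players $D$ have large demands. Now $Z$ looks the same as the many useless seeds outside $Y$, so no efficient mechanism can find it. A statistic $z$ that measures the use of $Z$ is therefore noticeable at $\bb^{\lo}$ and negligible at $\bb^{\hi}$.

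We then divide the welfare so that strategyproofness forbids this drop. If a player's value is essentially an increasing linear function of $z$, then raising its demand cannot lower $\E z$ by much. If the function is decreasing, the same holds for lowering its demand. We join the two profiles by a path of such moves. The players in $D$ cannot move directly, because the value of their new seeds would swamp their interest in $z$. So each of them has a \emph{shadow}, which first moves up and makes those seeds worthless, and afterwards moves back down. To keep the shadow's own moves safe, two \emph{guards} lend it a large interest in $z$, positive on the way up and negative on the way down. At the end of the path the shadows and guards carry no trace of $D$.

\subsection{The Welfare Function}

Let $m$ be a sufficiently large integer, and set
\begin{gather*}
d=m^3,\qquad K=10^8m^{12},\qquad B=8mK,\qquad N=K+4B,\\
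\ell=mB,\qquad r=KB/m=8K^2,\qquad H=10mN\ell.
\end{gather*}
The players are \emph{workers} $w_1,\dots,w_N$, \emph{shadows} $s_1,\dots,s_N$, and \emph{guards} $P$ and $Q$. Thus $k=2N+2=\Theta(m^{13})$. For other values of $k$ we take the largest possible $m$ and add players with zero demand, zero value and no effect on anyone.

Let $L$ be a set of $\ell$ labels. The ground set consists of $V=[N]\times L$ and enough blank elements to make $n=2H\leq k^3$. For an allocation $\bS$ and $(i,y)\in V$, define
\[
x_{i,y}=\min\Bigl\{1,\ \mathbf{1}[(i,y)\in S_{w_i}]+\frac{|S_{s_i}|}{H}\Bigr\},
\]
and for $E\subseteq V$ let $x(E)=\sum_{(i,y)\in E}x_{i,y}$. Each $x(E)$ is a non-decreasing submodular function of $\bS$.

An instance is specified by disjoint sets $T,D\subset[N]$ and nested sets $Z\subset Y\subset L$, with
\[
|T|=K,\qquad|D|=d,\qquad|Y|=B,\qquad|Z|=d.
\]
Put $T^+=T\cup D$ and $Y^-=Y\setminus Z$, and let
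\[
F=T\times(L\setminus Y)\ \subset\ F^+=T^+\times(L\setminus Y^-).
\]
The main part of the welfare is
\begin{equation}
\label{eq:g}
g=\min\bigl\{\,x(V),\ \ r+x(V\setminus F),\ \ r+2dK+x(V\setminus F^+),\ \ KB\,\bigr\}.
\end{equation}
We can rewrite it as
\[
g=\min\Bigl\{KB,\ x(V\setminus F^+)+\min\bigl\{r+2dK,\ x(F^+\setminus F)+\min\{r,x(F)\}\bigr\}\Bigr\}.
\]
Sums and truncations of non-decreasing submodular functions are non-decreasing and submodular. Hence so is $g$, and $g(\emptyset)=0$.

Next we define the statistic. The \emph{state} of index $i\in[N]$ is
\[
\sigma_i=\begin{cases}
0&\text{if $|S_{w_i}|<B$ and $|S_{s_i}|<H$,}\\
1&\text{if $|S_{w_i}|=B$ and $|S_{s_i}|<H$,}\\
2&\text{otherwise.}
\end{cases}
\]
For a label $y$, let
\[
\rho_y=\frac1K\bigl|\{i\in T:\ \sigma_i=1\text{ and }(i,y)\in S_{w_i}\}\bigr|.
\]
Let $\rho(Y)$ and $\rho(Z)$ be the averages of $\rho_y$ over $Y$ and over $Z$. We set
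\[
z=\max\Bigl\{0,\ \min\{\rho(Y),2\rho(Z)\}-\frac8m\Bigr\},\qquad
\psi=\frac2K\sum_{i=1}^N\sigma_i,\qquad C=\frac{4N}{K}+1=128m+5.
\]
Note that $0\leq z\leq1$ and $0\leq\psi\leq C-1$.

\begin{lemma}
\label{lem:mono}
The functions $C-\psi+z$ and $C-\psi-z$ are non-negative and non-increasing in every player's set.
\end{lemma}

\begin{proof}
Non-negativity follows from the bounds above. Adding one element to one set changes at most one state, and can only raise it. If no state changes, then no worker of state $1$ received the element, so $z$ and $\psi$ are unchanged. If a state changes, then $\psi$ grows by at least $2/K$. Each $\rho_y$ changes by at most $1/K$, so $z$ changes by at most $2/K$.
\end{proof}

\subsection{Dividing the Welfare}

Let $c=20md\ell+1$ and $W=40mdcC$. The value $f_j$ of player $j$ is the sum of three parts.

\paragraph{Shares of $g$.} Fix an order of the players in which all shadows come first. Player $j$ receives $g_j=g(\bS_{\leq j})-g(\bS_{<j})$, where $\bS_{\leq j}$ and $\bS_{<j}$ keep only the sets of the indicated players. Since $g$ increases by no more than $x(V)$ does, we have $g_P=g_Q=0$ and $0\le g_{s_i}\leq\ell|S_{s_i}|/H$. Moreover, $g_{w_i}=0$ whenever $|S_{s_i}|\geq H$.

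\paragraph{Accounts.} An \emph{account} has a signed weight $a$ and is worth $|a|(C-\psi)+az$ to the player who holds it. It also has an ordered list of claims. A claim $(j,t)$ is \emph{valid} if $|S_j|\geq t$, and the holder is the player with the first valid claim. The accounts are as follows.
\begin{itemize}
\item Each player $j$ has a personal account, whose first claim is $(j,1)$. Its weight is $1$ for a worker or a shadow, $W$ for $P$, and $-(W+2N)$ for $Q$.
\item There are $2d$ further accounts, called \emph{tokens}. Token $t\in[2d]$ has weight $c$ if $t$ is odd and $-c$ if $t$ is even. Its list begins
\[
(P,\,t+1),\ (Q,\,2d+2-t),\ (s_N,2),\ (s_{N-1},2),\ \dots,\ (s_1,2).
\]
\end{itemize}
Every list ends with the claims $(j,1)$ for all players $j$ in the fixed order. So every account has a holder unless $\bS=\emptyset$. The weights sum to zero, and their absolute values sum to $A=2W+4N+2dc$.

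\paragraph{Fees.} For each $i\in[N]$, the amount $2A\sigma_i/K$ goes to $s_i$ if $|S_{s_i}|\geq H$, and to $w_i$ otherwise.

\begin{lemma}
\label{lem:valid}
These values satisfy the assumptions of Section~\ref{sec:prelim}. The welfare is $f=g+AC\cdot\mathbf{1}[\bS\neq\emptyset]$, and $AC\leq r$.
\end{lemma}

\begin{proof}
All three parts are non-negative and vanish at $\bS=\emptyset$. Otherwise the accounts are worth $A(C-\psi)$ in total, since their weights sum to zero, and the fees total $A\psi$. This gives the formula for $f$, which is a sum of two non-decreasing submodular functions.

For adverse competition, suppose that the set of a player other than $j$ grows. The share $g_j$ cannot increase, by submodularity. Only the growing player gains valid claims, so $j$ acquires no new account. By Lemma~\ref{lem:mono}, accounts have non-negative worth and do not gain worth. Finally, a shadow's fee depends only on its own set, and a worker's fee can only drop to zero.

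For the last claim, we have $c\leq21m^5B$ and $C\leq133m$, so $W\leq111720\,m^{10}B$. Also $A\leq3W$. Hence $AC\leq10^8m^{11}B=r$.
\end{proof}

\subsection{A Path of Demand Profiles}

The two profiles are given in the following table. Note that $\bb^{\lo}$ depends only on $T$, and $\bb^{\hi}$ depends only on $T^+$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
&worker $w_i$&each shadow&$P$&$Q$\\\hline
$\bb^{\lo}$&$B$ if $i\in T$, else $1$&$1$&$1$&$2d+1$\\
$\bb^{\hi}$&$B$ if $i\in T^+$, else $1$&$2$&$2d+1$&$1$
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:path}
Let $\cM$ be any strategyproof mechanism that satisfies all demands. On every instance above,
\[
\E z(\cM(\bb^{\hi}))\geq\E z(\cM(\bb^{\lo}))-\frac{3}{5m}.
\]
\end{lemma}

\begin{proof}
Write $\zeta(\bb)=\E z(\cM(\bb))$. Consider a move from $\bb$ to $\bb'$ that changes the demand of one player $j$. Call it an \emph{$(\alpha,\nu)$-move} if
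\begin{itemize}
\item $\alpha>0$ and the demand rises, or $\alpha<0$ and the demand falls; and
\item there is an interval of length $\nu$ that contains $f_j(\bS)-\alpha z(\bS)$ for every $\bS$ whose set sizes are $\bb$ or $\bb'$.
\end{itemize}
If $\alpha>0$, strategyproofness gives $\alpha\zeta(\bb')+\nu\geq\alpha\zeta(\bb)$. If $\alpha<0$, it gives $\alpha\zeta(\bb')\leq\alpha\zeta(\bb)+\nu$. In both cases
\begin{equation}
\label{eq:move}
\zeta(\bb')\geq\zeta(\bb)-\nu/|\alpha|.
\end{equation}

Start at $\bb^{\lo}$. For $i=1,\dots,N$ in turn, make move 1 below, and if $i\in D$ follow it by moves 2--8.

\begin{center}
\begin{tabular}{c|l|c|c}
Move&Change in demand&$\alpha$&$\nu$\\\hline
1&$s_i$ rises from $1$ to $2$&$1$&$2\ell/H$\\
2&$Q$ falls by $1$&$-(W+2N)$&$2cC$\\
3&$s_i$ rises from $2$ to $H$&$1+c$&$2\ell$\\
4&$P$ rises by $1$&$W$&$2cC$\\
5&$w_i$ rises from $1$ to $B$&$1$&$0$\\
6&$Q$ falls by $1$&$-(W+2N)$&$2cC$\\
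7&$s_i$ falls from $H$ to $2$&$1-c$&$2\ell$\\
8&$P$ rises by $1$&$W$&$2cC$
\end{tabular}
\end{center}

The path ends at $\bb^{\hi}$. Total demand stays below $NB+2N+H+4d+2\leq n$, so every profile on it is legal.

We verify the last two columns. The states, the fees and the holders of all accounts depend only on set sizes, so they are determined by the profile. All demands are positive, so each player holds its personal account. After $u$ rises of $P$ and $v\geq u$ falls of $Q$, guard $P$ holds the tokens $t\leq u$ and guard $Q$ holds the tokens $t>v$. During moves 1 and 5 we have $u=v$, so the guards hold all tokens. During moves 3 and 7 we have $v=u+1$. Token $v$ is then held by $s_i$, because all shadows of larger index still have demand $1$. This token is odd during move 3 and even during move 7.

\emph{Move 1.} No state changes, and $s_i$ receives no fee. So $f_{s_i}-z$ is a constant plus $g_{s_i}\in[0,2\ell/H]$.

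\emph{Move 5.} The shadow $s_i$ has demand $H$. So $\sigma_i=2$ before and after the move, $g_{w_i}=0$, and $w_i$ receives no fee. Hence $f_{w_i}-z=C-\psi$ is constant.

\emph{Moves 3 and 7.} Here $f_{s_i}-\alpha z$ is the sum of $(1+c)(C-\psi)$, a fee in $[0,4A/K]$, and $g_{s_i}\in[0,\ell]$. The move changes $\psi$ by at most $4/K$. Since $1+c\leq A\leq r$, the total variation is at most $8r/K+\ell\leq2\ell$.

\emph{Moves 2, 4, 6 and 8.} No state changes, and $\alpha$ is the weight of the guard's personal account. The tokens that the guard holds both before and after the move are consecutive, so their weights sum to $0$ or $\pm c$. Their total worth therefore varies by at most $c$. The one token that changes hands is worth between $0$ and $c(C+1)$. The total variation is at most $c(C+2)\leq2cC$.

Summing \eqref{eq:move} along the path, $\zeta$ falls by at most
\[
N\cdot\frac{2\ell}{H}+2d\cdot\frac{2\ell}{c-1}+4d\cdot\frac{2cC}{W}=\frac1{5m}+\frac1{5m}+\frac1{5m}.\qedhere
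\]
\end{proof}

\subsection{Hiding $D$ and $Z$}

We now choose $(T,D,Y,Z)$ uniformly at random. Let $g^{\lo}$ be the minimum \eqref{eq:g} with its third term omitted, and let $g^{\hi}$ be the same minimum with its second term omitted. Let $z^{\lo}=\max\{0,\rho(Y)-8/m\}$ and $z^{\hi}=0$. The functions $g^{\lo},z^{\lo}$ are determined by $(T,Y)$, and the functions $g^{\hi},z^{\hi}$ are determined by $(T^+,Y^-)$.

\begin{lemma}
\label{lem:hide}
Fix an allocation $\bS$.
\begin{enumerate}
\item Given $(T,Y)$, each of the events $g(\bS)\neq g^{\lo}(\bS)$ and $z(\bS)\neq z^{\lo}(\bS)$ has probability at most $e^{-m/48}$.
\item Given $(T^+,Y^-)$, each of the events $g(\bS)\neq g^{\hi}(\bS)$ and $z(\bS)\neq z^{\hi}(\bS)$ has probability at most $e^{-m/48}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All tail bounds below are from Fact~\ref{fact:chernoff}. Note that $dK/\ell=m/8$.

\emph{Part 1.} Given $(T,Y)$, the set $D$ is a uniform $d$-subset of the $4B$ indices outside $T$, and $Z$ is a uniform $d$-subset of $Y$.

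Let $X=x(([N]\setminus T)\times L)$. If $X>2KB$, then $x(V\setminus F^+)\geq X-d\ell\geq KB$, so the third term of \eqref{eq:g} is at least the fourth. Otherwise $x(D\times L)$ has mean at most $d\cdot2KB/(4B)=dK/2$, and each index of $D$ contributes at most $\ell$. So $x(D\times L)\leq dK$ except with probability $e^{-dK/(6\ell)}=e^{-m/48}$. In that case
\[
x(F^+\setminus F)\leq x(T\times Z)+x(D\times L)\leq2dK,
\]
so the third term is at least the second. Either way $g=g^{\lo}$.

The numbers $\rho_y\in[0,1]$ are fixed by the conditioning. If $\rho(Y)\leq8/m$, then $z=z^{\lo}=0$. Otherwise $2\rho(Z)\geq\rho(Y)$ except with probability $e^{-d\rho(Y)/8}\leq e^{-m^2}$, and then $z=z^{\lo}$.

\emph{Part 2.} Given $(T^+,Y^-)$, the set $D$ is a uniform $d$-subset of $T^+$, and $Z$ is a uniform $d$-subset of $L\setminus Y^-$.

If $x(F^+)\leq r$, then $x(F)\leq r$, so the second term of \eqref{eq:g} is at least the first. Otherwise $x(D\times(L\setminus Y^-))$ has mean at least $dr/(K+d)\geq4dK$. It is therefore at least $2dK$ except with probability $e^{-4dK/(8\ell)}=e^{-m/16}$. Since $D\times(L\setminus Y^-)\subseteq F^+\setminus F$, the second term is then at least the third. Either way $g=g^{\hi}$.

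Define $\rho^+_y$ in the same way as $\rho_y$, with $T^+$ in place of $T$. These numbers are fixed by the conditioning, and $\rho_y\leq\rho^+_y\leq2$. A worker of state $1$ has exactly $B$ elements, so $\sum_y\rho^+_y\leq(K+d)B/K$. As $|L\setminus Y^-|\geq(m-1)B$, the sum $\sum_{y\in Z}\rho^+_y$ has mean at most $2d/m$. It is at most $4d/m$ except with probability $e^{-m^2/3}$. In that case $2\rho(Z)\leq8/m$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $k=\Theta(m^{13})$, it suffices to rule out a strategyproof, demand-satisfying mechanism $\cM$ that makes at most $q\le e^{m/100}$ queries and has ratio $m/14$. Expectations below are over both the instance and the coins of $\cM$. Let
\[
\eta=(q+1)(k+1)e^{-m/48}=o(1/m).
\]

The answer to a query $\bS$ is computed from $z(\bS)$ and the $k$ numbers $g(\bS_{\leq j})$, by a rule that does not depend on the instance. Fix the coins and $(T,Y)$. Run $\cM$ on $\bb^{\lo}$ for at most $q$ queries, answering with $g^{\lo}$ and $z^{\lo}$ in place of $g$ and $z$. The queries and the output of this run do not depend on $(D,Z)$. By Lemma~\ref{lem:hide} and a union bound, with probability at least $1-\eta$ all the answers are correct and $z=z^{\lo}$ on the output. In that event the real run is the same as this one. The same argument applies at $\bb^{\hi}$, given $(T^+,Y^-)$. Therefore
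\begin{equation}
\label{eq:ends}
\E z(\cM(\bb^{\lo}))\geq\E z^{\lo}(\cM(\bb^{\lo}))-\eta,\qquad\E z(\cM(\bb^{\hi}))\leq\eta.
\end{equation}

Next we use the approximation guarantee at $\bb^{\lo}$. Give $\{i\}\times Y$ to $w_i$ for each $i\in T$, and give distinct blank elements to all other players. This allocation is disjoint. It has $x(V\setminus F)\geq KB$ and $x(V\setminus F^+)\geq KB-dK$, so every term of \eqref{eq:g} is at least $KB$. Hence $\OPT(\bb^{\lo})\geq KB$, and $\E f(\cM(\bb^{\lo}))\geq14KB/m$.

Now take any allocation with set sizes $\bb^{\lo}$. Every $i\in T$ has state $1$, so these workers contribute at most $KB\rho(Y)$ to $x(V\setminus F)$. The other workers contribute at most $N$, and the shadows at most $N\ell/H\leq1$. By Lemma~\ref{lem:valid} and the bound $N+1\leq r$,
\[
f\leq AC+r+x(V\setminus F)\leq3r+KB\rho(Y)\leq KB\Bigl(z^{\lo}+\frac{11}{m}\Bigr).
\]
It follows that $\E z^{\lo}(\cM(\bb^{\lo}))\geq3/m$. Averaging Lemma~\ref{lem:path} over the instance and applying \eqref{eq:ends}, we obtain
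\[
\eta\geq\frac3m-\eta-\frac{3}{5m}.
\]
This contradicts $\eta=o(1/m)$.
\end{proof}

\section{Relaxing Demand Satisfaction}
\label{sec:relax}

The proof of Theorem~\ref{thm:lower} relies on every player being served, and so having a stake in where its rivals are placed. A player who receives nothing has no such stake, and its report can safely be used to guide the others. Algorithm~\ref{alg:sample} is based on this observation. Each player either influences the later orderings or is served in full, but never both. The algorithm queries only the total welfare, and it can handle the players as they arrive.

\begin{algorithm}[ht]
\KwIn{A demand profile $\bb$ and a probability $p\in(0,1)$}
\KwOut{An allocation $\bS$ with $|S_i|\in\{0,b_i\}$ for all $i$}
$X_0\leftarrow\emptyset$; $\bS\leftarrow\emptyset$\;
\For{$i=1,\dots,k$}{
  $O_i\leftarrow\emptyset$\;
  \While{$|O_i|<b_i$}{
    Add to $O_i$ an element $u\in(U\times\{i\})\setminus O_i$ maximizing $f(\{u\}\mid X_{i-1}\cup O_i)$, with ties broken by a fixed order\;
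  }
  With probability $p$, \emph{sample} player $i$: set $X_i\leftarrow X_{i-1}\cup O_i$\;
  Otherwise, \emph{serve} player $i$: set $X_i\leftarrow X_{i-1}$ and $\bS\leftarrow\bS\cup O_i$\;
}
\caption{Sampled Locally Greedy Mechanism}
\label{alg:sample}
\end{algorithm}

\begin{theorem}
\label{thm:sample}
Algorithm~\ref{alg:sample} runs in polynomial time, is universally strategyproof, and satisfies each demand with probability at least $1-p$. Its ratio is $\frac{1+p}{p(1-p)}$ for every $k$, which equals $3+2\sqrt2$ when $p=\sqrt2-1$.
\end{theorem}

\begin{proof}
Fix the coins and $\bb_{-i}$. If player $i$ is sampled, its value is $0$ whatever it reports. If it is served, its report does not affect any set $X_j$, and so does not affect the other players' sets. Raising $b_i$ only enlarges $O_i$, which cannot lower $f_i$.

For the ratio, let $O=\bigcup_iO_i$ and $v_i=f(O_i\mid X_{i-1})$. The coin of player $i$ is independent of $O_1,\dots,O_i$ and $X_{i-1}$. Hence
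\[
p\sum_i\E v_i=\E f(X_k)\leq\E f(O).
\]
For any $u\in U\times\{i\}$, each of the $b_i$ greedy steps for player $i$ gains at least $f(\{u\}\mid O)$. So $b_if(\{u\}\mid O)\leq v_i$. Adding the elements of an optimal allocation to $O$ therefore gives $\OPT(\bb)\leq f(O)+\sum_iv_i$, and so
\[
\OPT(\bb)\leq(1+1/p)\,\E f(O).
\]
Finally, by submodularity,
\[
f(\bS)\geq\sum_{i\text{ served}}f(O_i\mid O_1\cup\dots\cup O_{i-1}).
\]
Using the independence of each coin once more, $\E f(\bS)\geq(1-p)\,\E f(O)$.
\end{proof}

For small $p$ the ratio is $O(1/p)$. A polynomial dependence on $1/p$ is necessary, because Theorem~\ref{thm:lower} remains true for strategyproof mechanisms that fail to satisfy each demand with probability at most $k^{-4}$.

To see this, replace the output by an arbitrary demand-satisfying allocation whenever some demand is not met. This happens with probability at most $k^{-3}$. All values in Section~\ref{sec:lower} are at most $2KB$, so each strategyproofness inequality still holds up to an additive $4KB/k^3$. The path has at most $2N$ moves, each with $|\alpha|\geq1$, so the loss in Lemma~\ref{lem:path} grows by at most
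\[
\frac{8NKB}{k^3}\leq\frac{KB}{N^2}\leq\frac1{128m}.
\]
The expected welfare changes by $o(KB/m)$, and the same contradiction follows. Taking $k=\lfloor p^{-1/4}\rfloor$, we conclude that a strategyproof mechanism with refusal probability $p$ and running time $\mathrm{poly}(n,k,1/p)$ has ratio $\Omega(p^{-1/52})$.

\section{Conclusions}

We have determined when competitive influence with many players admits a strategyproof constant approximation in the model of \cite{BBLO}. With a constant ratio, any two of strategyproofness, polynomial time and demand satisfaction can be achieved together. Requiring all three forces a ratio polynomial in the number of players.

The lower bound concerns the general oracle model. Its instances have submodular welfare, but the individual values $f_i$ contain thresholds and are not submodular, as that model allows. We do not know whether a polynomial-time constant approximation with demand satisfaction exists when each $f_i$ is submodular in $S_i$, or for an explicit diffusion process with player-specific probabilities such as the OR model of \cite{BFO10}. We have also not determined the best constants in Theorems~\ref{thm:exist}, \ref{thm:fast} and~\ref{thm:sample}, or the best exponent in Theorem~\ref{thm:lower}. An efficient mechanism for knapsack budgets remains open as well.

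\begin{thebibliography}{99}
\small

\bibitem{KKT03}
Kempe, D., Kleinberg, J., Tardos, \'E.: Maximizing the spread of influence through a social network. In: KDD (2003)

\bibitem{MR10}
Mossel, E., Roch, S.: Submodularity of influence in social networks: From local to global. SIAM J. Comput. \textbf{39} (2010)

\bibitem{BBLO}
Borodin, A., Braverman, M., Lucier, B., Oren, J.: Strategyproof mechanisms for competitive influence in networks. Algorithmica \textbf{78} (2017). Also in WWW (2013) and arXiv:1202.2097

\bibitem{CCPV11}
Calinescu, G., Chekuri, C., P\'al, M., Vondr\'ak, J.: Maximizing a monotone submodular function subject to a matroid constraint. SIAM J. Comput. \textbf{40} (2011)

\bibitem{BKS07}
Bharathi, S., Kempe, D., Salek, M.: Competitive influence maximization in social networks. In: WINE (2007)

\bibitem{CNWZ07}
Carnes, T., Nagarajan, C., Wild, S.M., van Zuylen, A.: Maximizing influence in a competitive social network: a follower's perspective. In: ICEC (2007)

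\bibitem{BFO10}
Borodin, A., Filmus, Y., Oren, J.: Threshold models for competitive influence in social networks. In: WINE (2010)

\bibitem{GK12}
Goyal, S., Kearns, M.: Competitive contagion in networks. In: STOC (2012)

\bibitem{HK13}
He, X., Kempe, D.: Price of anarchy for the $N$-player competitive cascade game with submodular activation functions. In: WINE (2013)

\bibitem{PT09}
Procaccia, A.D., Tennenholtz, M.: Approximate mechanism design without money. In: EC (2009)

\bibitem{DG10}
Dughmi, S., Ghosh, A.: Truthful assignment without money. In: EC (2010)

\bibitem{AFKP10}
Ashlagi, I., Fischer, F., Kash, I., Procaccia, A.D.: Mix and match. In: EC (2010)

\bibitem{CKKM26}
Cembrano, J., Klimm, M., Knaack, M., Merino, A.: Strategyproof mechanisms without money for 2-exchange systems. arXiv:2612.01278 (2026)

\bibitem{Myerson81}
Myerson, R.B.: Optimal auction design. Math. Oper. Res. \textbf{6} (1981)

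\bibitem{MS02}
Milgrom, P., Segal, I.: Envelope theorems for arbitrary choice sets. Econometrica \textbf{70} (2002)

\bibitem{NR07}
Nisan, N., Ronen, A.: Computationally feasible VCG mechanisms. J. Artif. Intell. Res. \textbf{29} (2007)

\bibitem{FNW78}
Fisher, M.L., Nemhauser, G.L., Wolsey, L.A.: An analysis of approximations for maximizing submodular set functions II. Math. Programming Study \textbf{8} (1978)

\bibitem{GHW01}
Goldberg, A.V., Hartline, J.D., Wright, A.: Competitive auctions and digital goods. In: SODA (2001)

\bibitem{KP09}
Korula, N., P\'al, M.: Algorithms for secretary problems on graphs and hypergraphs. In: ICALP (2009)

\bibitem{FHK17}
Feldman, M., Harshaw, C., Karbasi, A.: Greed is good: Near-optimal submodular maximization via greedy optimization. In: COLT (2017)

\bibitem{PSS08}
Papadimitriou, C., Schapira, M., Singer, Y.: On the hardness of being truthful. In: FOCS (2008)

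\bibitem{Dob11}
Dobzinski, S.: An impossibility result for truthful combinatorial auctions with submodular valuations. In: STOC (2011)

\bibitem{DV11}
Dughmi, S., Vondr\'ak, J.: Limitations of randomized mechanisms for combinatorial auctions. In: FOCS (2011)

\bibitem{CIL12}
Chawla, S., Immorlica, N., Lucier, B.: On the impossibility of black-box transformations in mechanism design. arXiv:1109.2067 (2011). Conference version in STOC (2012)

\bibitem{SF11}
Svitkina, Z., Fleischer, L.: Submodular approximation: Sampling-based algorithms and lower bounds. SIAM J. Comput. \textbf{40} (2011)

\bibitem{LRSS25}
Linder, E., Raskhodnikova, S., Smith, A., Steinke, T.: Privately evaluating untrusted black-box functions. arXiv:2503.19268 (2025)

\bibitem{SS25}
Steinke, G.F., Steinke, T.: Privately estimating black-box statistics. arXiv:2510.00322 (2025)

\bibitem{Hoeffding63}
Hoeffding, W.: Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. \textbf{58} (1963)

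\end{thebibliography}

\end{document}
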